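\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{ceg}[thm]{Counterexample}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\LP}{\upsilon\text{-}\mathsf{LP}}
\newcommand{\Th}{\upsilon\text{-}\mathsf{Th}}
\newcommand{\Rex}{\upsilon\text{-}\mathsf{Rex}}
\newcommand{\Mod}{\upsilon\text{-}\mathsf{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\colim}{\operatorname*{colim}}
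\newcommand{\To}{\Rightarrow}
\setlist{itemsep=0pt}

\title{Gabriel--Ulmer duality in every context,\\ and the classification of envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Liberti and Loregian proved Gabriel--Ulmer duality for a KZ context on a 2-category, assuming an envelope and the existence of Cauchy completions. We prove a duality that assumes neither and contains theirs. We then find all the envelopes on the 2-category of ordinary categories: up to retracts there are four, together with three for each regular cardinal and for $\infty$. The same argument classifies the sound and weakly sound classes of limits in $\Set$. The list accounts for every duality whose theories are specified by a set of weights. We end with examples, among them a duality for small categories with wide pushouts that comes from no envelope.
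\end{abstract}

\section{Introduction}
\begin{quote}
``\textit{The notion of Kan extensions subsumes all the other fundamental concepts of category theory.}''\hfill\cite[\S X.7]{ML}
\end{quote}
Gabriel--Ulmer duality \cite{GU} recovers a locally finitely presentable category from a small category with finite colimits. Finite colimits can be traded for any sound doctrine \cite{ABLR,CV}, and Tendas has proved versions for weakly sound classes of weights in enriched category theory \cite{T1,T2}.

Di Liberti and Loregian \cite{DL} isolated the formal core of such theorems. They work in a 2-category $\K$ with a \emph{context} $\upsilon:S\To P$, a pair of KZ doctrines that stand for the Ind-completion and the presheaf construction. Their main theorem is a biequivalence $\Rex^\coop\simeq\LP$ between theories and presentable objects. It has two hypotheses. The first is the existence of an \emph{envelope}, a third doctrine $D$ with $SD\simeq P$; this is the formal counterpart of soundness. The second is that the generators of accessible objects have petit Cauchy completions. Three questions arise.
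\begin{enumerate}[label=\textsc{q}\arabic*)]
\item \emph{Can the two hypotheses be removed?} They can (Theorem~\ref{main}). Without an envelope, the morphisms of theories are the $S$-admissible arrows. Without Cauchy completions, theories are taken in a 2-category $\hK$ that has the objects of $\K$ and more arrows. The enlargement is unnecessary if $\K$ has well-behaved inverters, as 2-categories of enriched categories do. In general it cannot be avoided (Counterexample~\ref{ceg}).
\item \emph{Which envelopes exist?} For ordinary categories we give the complete list (Theorem~\ref{class}). Besides splitting idempotents, an envelope adjoins one of the following: nothing; an initial object; binary coproducts; finite coproducts; connected $\kappa$-small colimits; nonempty $\kappa$-small colimits; all $\kappa$-small colimits. Here $\kappa$ is a regular cardinal or $\infty$.
\item \emph{Does every duality come from an envelope?} For ordinary categories it does, if the theories are specified by a set of weights (Theorem~\ref{converse}). For a proper class of weights it need not (Theorem~\ref{wide}).
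\end{enumerate}
The answers can be condensed into one sentence.
\begin{quote}
Every context has a Gabriel--Ulmer duality; an envelope serves to describe its theories by colimits; and over $\Set$ there are exactly seven kinds of envelope.
\end{quote}
The answer to the first question is formal, and most of the work lies in the second. The classes on the list are familiar examples of soundness \cite{ABLR}, \cite[Example 4.8]{LT}. What is new, to our knowledge, is that there are no others (Corollary~\ref{sound}). Soundness is essential here, since finite groups give infinitely many further classes closed under commutation of limits with colimits \cite{BJLS}. For posets, Chen \cite{Ch} has a related classification of the sound classes of joins for which continuous and algebraic lattices differ. Dualities for unsound doctrines are also the subject of \cite{Li}, and a formal theory of atomic objects in virtual equipments is developed in \cite{AM}.

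\subsection{Organisation of the paper}
Section~\ref{s2} recalls doctrines and contexts and constructs Cauchy completions. Section~\ref{s3} proves the duality. Section~\ref{s4} classifies envelopes and sound classes. Section~\ref{s5} collects examples and ends with open problems.

\section{Contexts and Cauchy completeness}\label{s2}
This section has three parts.
\begin{enumerate}[label=\textsc{i}\arabic*)]
\item We list the known facts on doctrines that we use.
\item We recall contexts and presentable objects from \cite{DL}.
\item We introduce atomic arrows, and use them to build Cauchy completions.
\end{enumerate}

\subsection{Doctrines}
\emph{Fully faithful} means representably fully faithful. A \emph{reflection} is a left adjoint with invertible counit.

A \emph{doctrine} $(T,\tau)$ on $\K$ gives arrows $\tau_A:A\to TA$ and, for each $f:A\to TB$, a left extension $f^T$ of $f$ along $\tau_A$ exhibited by an isomorphism. One asks that $(\tau_A)^T=1$ and that each $g^T$ preserve these extensions. An object $X$ is \emph{$T$-cocomplete} if every $g:B\to X$ has such an extension $g^T$, preserving the extensions into $TB$. An arrow between cocomplete objects is \emph{$T$-cocontinuous} if it preserves extensions along units.

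Doctrines are the same as lax-idempotent pseudomonads \cite{MW}; we write $m$ for the multiplication. All our doctrines have fully faithful units. The following facts are standard \cite{Ko,MW,BF,W1,W2}.
\begin{enumerate}[label=(D\arabic*)]
\item $X$ is cocomplete if and only if $\tau_X$ has a left adjoint $\alpha_X$. The objects $TA$ are cocomplete, and so are reflective subobjects of cocomplete objects.
\item For $X$ cocomplete, $f\mapsto f^T$ is an equivalence from $\K(A,X)$ to the category of cocontinuous arrows $TA\to X$. In particular $T$ is locally fully faithful.
\item An arrow $h:X\to Y$ between cocomplete objects is cocontinuous if and only if every $hf^T$ is, if and only if $h\alpha_X\cong\alpha_Y\,Th$. Left adjoints and the arrows $Tf$ are cocontinuous.
\item There are adjunctions $T\tau_A\dashv m_A\dashv\tau_{TA}$, and $m_A\,T\tau_A\cong1$.
\item An arrow $f$ is \emph{$T$-admissible} if and only if $Tf$ has a right adjoint $T^*f$; the reader may take this as the definition. The arrow $T^*f$ is then cocontinuous.
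\end{enumerate}
By (D2), two cocontinuous arrows out of $TA$ are isomorphic once they \emph{agree on generators}, that is, after restriction along $\tau_A$. Likewise a 2-cell between them is invertible once it is invertible on generators.

\begin{lem}\label{formal}
\begin{enumerate}[label=(\alph*)]
\item If $ri\cong1$ and there is $\varepsilon:ir\To1$ with $\varepsilon i$ and $r\varepsilon$ invertible, then $i\dashv r$ with invertible unit. Dually, if $li\cong 1$ and there is $\eta:1\To il$ with $l\eta$ and $\eta i$ invertible, then $l\dashv i$.
\item If $l$ is a reflection and $hl$ is a left adjoint, then $h$ is a left adjoint.
\item Among cocomplete objects, if $l$ is a reflection and $hl$ is cocontinuous, so is $h$.
\item Among cocomplete objects, if $k$ is fully faithful and both $k$ and $kh$ are cocontinuous, so is $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is standard; see \cite[Lemma 2.1.11]{RV} and \cite[\S1]{AB}.

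For (b), which is also in \cite{ADL}, let $l\dashv i$ with unit $\eta$ and let $hl\dashv r$. Since $hl\eta$ is invertible, composition with $\eta w$ is a bijection from 2-cells $ilw\To r$ to 2-cells $w\To r$. Taking $w=r$, we see that $\eta r$ has a retraction, so it is invertible. Now 2-cells $hx\To z$ correspond naturally to 2-cells $ix\To rz\cong ilrz$, and so to 2-cells $x\To lrz$. Thus $h\dashv lr$.

For (c), we have $f^T\cong l\,(if)^T$, so $hf^T$ is cocontinuous. For (d), the arrows $khf^T$ and $k(hf)^T$ agree on generators, so $hf^T\cong(hf)^T$.
\end{proof}

\subsection{Contexts}
\begin{defn}[Context, \cite{DL}]
A \emph{context} $\upsilon:S\To P$ is a pair of doctrines $(S,\sigma)$ and $(P,y)$ such that every $PA$ is $S$-cocomplete, every $Pf$ is $S$-cocontinuous, and every $\upsilon_A=(y_A)^S:SA\to PA$ is fully faithful.

An object is \emph{petit} if every arrow out of it is $P$-admissible. The 2-category $\LP$ has as objects the $P$-cocomplete objects equivalent to $SG$ for some petit $G$. Its arrows are the $S$-cocontinuous right adjoints, with all 2-cells between them.
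\end{defn}
By the representation theorem of \cite{DL}, the objects of $\LP$ are the $\upsilon$-presentable ones. The next lemma is also essentially in \cite{DL}.

\begin{lem}\label{ctx}
\begin{enumerate}[label=(\alph*)]
\item $P$-cocomplete objects are $S$-cocomplete, and $P$-cocontinuous arrows are $S$-cocontinuous. Moreover $\upsilon\,Sf\cong Pf\,\upsilon$.
\item $SG$ is $P$-cocomplete if and only if $\upsilon_G$ has a left adjoint.
\item $P\sigma_A\dashv(\upsilon_A)^P$ with invertible unit. In particular $P\sigma_A$ is fully faithful.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A $P$-cocomplete $X$ is reflective in $PX$. If $h$ is $P$-cocontinuous, then $h\alpha_X\cong\alpha_Y Ph$ is $S$-cocontinuous, and Lemma~\ref{formal}(c) applies. The last two arrows agree on generators.

(b) Sufficiency is (D1). For necessity put $l=(\sigma_G)^P$. Then $l\upsilon\cong1$, by comparing on generators. Since $1$ is the left extension of $y$ along itself and $\upsilon ly\cong y$, there is $\eta:1\To\upsilon l$ with $\eta y$ invertible. The 2-cell $l\eta$ is between $P$-cocontinuous arrows, and $\eta\upsilon$ is between $S$-cocontinuous arrows. Both are invertible on generators, so Lemma~\ref{formal}(a) applies.

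(c) Put $i=P\sigma_A$ and $r=(\upsilon_A)^P$, so that $ri\cong1$. The arrow $i\upsilon_A$ is the left extension of $y_{SA}\sigma_A$ along $\sigma_A$. This gives $\varepsilon_0:i\upsilon_A\To y_{SA}$ with $\varepsilon_0\sigma_A$ invertible, and by (D2) it extends to $\varepsilon:ir\To1$. The 2-cell $\varepsilon i$ is invertible on generators. So is $r\varepsilon_0$, whose domain and codomain are isomorphic to $\upsilon_A$. Hence $\varepsilon i$, $r\varepsilon_0$ and $r\varepsilon$ are invertible, and Lemma~\ref{formal}(a) applies.
\end{proof}

\subsection{Atomic arrows}
\begin{defn}
An object $A$ is \emph{Cauchy complete} \cite{DL} if every left adjoint $SB\to SA$ with an $S$-cocontinuous right adjoint is isomorphic to $Sf$ for some $f:B\to A$.

An arrow $a:B\to SA$ is \emph{atomic} if $S\sigma_A\,a\cong\sigma_{SA}\,a$.
\end{defn}
Let $\eta$ be the unit of $m_A\dashv\sigma_{SA}$. Since $m_AS\sigma_A\cong1$, an arrow $a$ is atomic if and only if it inverts the 2-cell $\eta\,S\sigma_A$. Comparing $S\sigma$ with $\sigma S$ is the idea behind Fakir's idempotent monad \cite{Fa}; for KZ doctrines, compare Kock's continuous algebras \cite{Ko}.

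\begin{lem}\label{atomic}
\begin{enumerate}[label=(\alph*)]
\item Arrows of the form $\sigma_Af$ are atomic.
\item If $a^S$ has an $S$-cocontinuous right adjoint, then $a$ is atomic.
\item If $X$ is $S$-cocomplete, every atomic $a:B\to SX$ factors through $\sigma_X$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the naturality of $\sigma$. In (b) the right adjoint $r$ satisfies $rm_A\cong m_BSr$. Taking left adjoints gives $S\sigma_A\,a^S\cong S(a^S)\,S\sigma_B$, and restricting along $\sigma_B$ gives $S\sigma_A\,a\cong Sa\,\sigma_B\cong\sigma_{SA}\,a$. In (c) we have
\[a\cong S\alpha_X\,S\sigma_X\,a\cong S\alpha_X\,\sigma_{SX}\,a\cong\sigma_X\alpha_Xa.\qedhere\]
\end{proof}

An \emph{inverter} of a 2-cell $\beta$ is a fully faithful arrow $q$ such that $a$ factors through $q$, up to isomorphism, exactly when $\beta a$ is invertible. We say that $\K$ has \emph{full inverters} if every 2-cell has an inverter $q$ with $Pq$ fully faithful. This condition does not involve $S$.

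\begin{prop}[Cauchy completion]\label{cauchy}
If $\K$ has full inverters, then every $A$ admits an arrow $j:A\to Q$ such that $Sj$ is an equivalence and $Q$ is Cauchy complete. If $A$ is petit, so is $Q$.
\end{prop}
\begin{proof}
Let $q:Q\to SA$ be the inverter of $\eta\,S\sigma_A$, and write $\sigma_A\cong qj$. Then $q^S\,Sj\cong1$. The arrow $Sq$ is fully faithful, because $\upsilon\,Sq\cong Pq\,\upsilon$. As $q$ is atomic,
\[Sq\,Sj\,q\cong S\sigma_A\,q\cong\sigma_{SA}\,q\cong Sq\,\sigma_Q .\]
Hence $Sj\,q\cong\sigma_Q$, and $Sj\,q^S\cong1$.

Let $h:SB\to SQ$ have a cocontinuous right adjoint. Then so does $q^Sh$, so $q^Sh\sigma_B$ is atomic and has the form $qf\cong q^S\sigma_Qf$. Cancelling the equivalence $q^S$, we get $h\cong Sf$.

Finally put $n=(\upsilon_Aq)^P$. Comparing on generators shows that $n$ is inverse to $Pj$. If $A$ is petit and $f:Q\to X$ is any arrow, then $Pf\cong P(fj)\,n$ is a left adjoint.
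\end{proof}

\section{Gabriel--Ulmer duality}\label{s3}
We proceed in three steps.
\begin{itemize}
\item We show that an envelope turns admissibility into cocontinuity.
\item We enlarge $\K$ so that all its objects become Cauchy complete.
\item We prove the duality.
\end{itemize}

\subsection{Envelopes}
\begin{defn}[Envelope, \cite{DL}]
An \emph{envelope} for $\upsilon$ is a context $d:D\To P$, with unit $\delta$, such that every $SDA$ is $P$-cocomplete and every $\iota_A=(\sigma_{DA}\delta_A)^P:PA\to SDA$ is an equivalence.
\end{defn}
In the next proposition, the statements in (b) about cocompleteness are from \cite{DL}. Part (c) is a case of the adjoint functor theorem of \cite{ADL} when $D$ distributes over $S$. We argue directly, since no distributive law is given.

\begin{prop}\label{env}
Let $D$ be an envelope.
\begin{enumerate}[label=(\alph*)]
\item We have $\iota d\cong\sigma_{DA}$, $\;\iota\upsilon\cong S\delta$, and $SDf\,\iota\cong\iota\,Pf$.
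\item If $G$ is $D$-cocomplete, then $SG$ is $P$-cocomplete and $\sigma_G$ is $D$-cocontinuous. If $G$ is Cauchy complete and $SG$ is $P$-cocomplete, then $G$ is $D$-cocomplete.
\item A $P$-admissible arrow $f:G\to G'$ between $D$-cocomplete objects is $S$-admissible if and only if it is $D$-cocontinuous.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Put $e=\iota^{-1}\sigma_{DA}$, so that $e\delta\cong y$. By Lemma~\ref{ctx}(c), $Pe$ has a right adjoint $r$ with $r\,Pe\cong1$, and $P\delta\dashv d^P$. Taking right adjoints in $Pe\,P\delta\cong Py$ gives $d^Pr\cong m$, the multiplication of $P$. So $d^P\cong m\,Pe$, and restricting along $y_{DA}$ gives $d\cong e$. Next, $\iota\upsilon$ and $S\delta$ agree on generators. So do $SDf$ and $\iota\,Pf\,\iota^{-1}$, because
\[SDf\,\sigma\cong\sigma\,Df\cong\iota d\,Df\cong\iota\,Pf\,d\cong\iota\,Pf\,\iota^{-1}\sigma.\]

(b) Let $\alpha\dashv\delta_G$. Then $S\alpha:SDG\to SG$ is a reflection, so $SG$ is $P$-cocomplete. By (a), $\sigma_{DG}$ is $D$-cocontinuous, hence so is $\sigma_G\alpha\cong S\alpha\,\sigma_{DG}$. Now apply Lemma~\ref{formal}(c).

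Conversely, if $SG$ is $P$-cocomplete then $S\delta_G\cong\iota\upsilon_G$ has a left adjoint. If $G$ is Cauchy complete, this adjoint is some $S\alpha$. Then $\alpha\dashv\delta_G$, because $S$ is locally fully faithful.

(c) If $Sf$ is a left adjoint, then $\sigma_{G'}f\cong Sf\,\sigma_G$ is $D$-cocontinuous by (b). So is $f$, by Lemma~\ref{formal}(d). Conversely, if $f$ is $D$-cocontinuous, then
\[Sf\,S\alpha_G\cong S\alpha_{G'}\,SDf\cong S\alpha_{G'}\,\iota\,Pf\,\iota^{-1}\]
is a left adjoint. So is $Sf$, by Lemma~\ref{formal}(b).
\end{proof}

\subsection{The Morita completion}
The following construction is modelled on the use of left adjoint distributors in place of functors; see for instance \cite{St}.

\begin{defn}
The \emph{Morita completion} $\hK$ has the same objects as $\K$. The category $\hK(A,B)$ is the full subcategory of $\K(A,SB)$ on the atomic arrows. The composite of $a$ and $b$ is $b^Sa$, and the identities are the arrows $\sigma_A$. We let $J:\K\to\hK$ send $f$ to $\sigma f$.
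\end{defn}
Composites are atomic. Indeed $S\sigma\,b^S\cong S(b^S)\,S\sigma$ by comparing on generators, so $S\sigma\,b^Sa\cong S(b^S)\,\sigma a\cong\sigma\,b^Sa$. Thus $\hK$ is a locally full sub-bicategory of the Kleisli bicategory of $S$. We regard it as a 2-category by replacing each $a$ with the cocontinuous arrows extending it. The pseudofunctor $J$ is locally fully faithful.

\begin{prop}\label{morita}
The context $\upsilon$ extends along $J$ to $\hK$, and so does any envelope. Every object of $\hK$ is Cauchy complete. The petit objects of $\K$ and $\hK$ coincide, and $J$ induces a biequivalence between their 2-categories of presentable objects.
\end{prop}
\begin{proof}
\emph{The context.} By Lemma~\ref{atomic}(c), $J:\K(A,X)\to\hK(A,X)$ is an equivalence for every $S$-cocomplete $X$, in particular for $X=SB$ and $X=PB$. The axioms for the doctrines $S$ and $P$ concern only these hom-categories and restriction along units. So they hold in $\hK$, with units $J\sigma$ and $Jy$. For the same reason, an object that is $S$- or $P$-cocomplete in $\K$ remains so. Between two such objects, $\K$ and $\hK$ have the same cocontinuous arrows and the same adjunctions.

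The two doctrines send $a\in\hK(A,B)$ to $a^S$ and to $(\upsilon_Ba)^P$, and the latter is $S$-cocontinuous. Composition with $J\sigma_B$ is the inclusion $\hK(A,B)\subseteq\K(A,SB)$, so $J\sigma$ is fully faithful. So is $J\upsilon$, and hence $Jy$. Thus we have a context. By Lemma~\ref{atomic}(b), every object is Cauchy complete in it.

\emph{Petit and presentable objects.} An object that is petit in $\hK$ is clearly petit in $\K$. Let $G$ be petit in $\K$ and let $a:G\to SX$ be atomic. Then $P\sigma_X\,(\upsilon a)^P\cong Pa$, since
\[P\sigma_X\,\upsilon a\cong\upsilon\,S\sigma_X\,a\cong\upsilon\sigma_{SX}a\cong ya.\]
Now $Pa$ has a right adjoint $r$, and $P\sigma_X$ is fully faithful. So $(\upsilon a)^P\dashv r\,P\sigma_X$, and $G$ is petit in $\hK$. By Lemma~\ref{ctx}(b), $SG$ is $P$-cocomplete in $\K$ exactly when it is so in $\hK$. The claim on presentable objects follows.

\emph{Envelopes.} Let $a:A\to SDB$ be atomic. The arrows $S\sigma_{DB}$ and $\sigma_{SDB}$ are $D$-cocontinuous: the first is a left adjoint, and the second is covered by Proposition~\ref{env}(b). They agree on $a$, so they agree on $a^D:DA\to SDB$. Thus $a^D$ is atomic. It is the left extension of $a$ along $J\delta_A$, because $\hK(-,DB)$ is full in $\K(-,SDB)$. The unit $\sigma_{DA}\delta_A$ extends to $\sigma_{DA}$, which is the identity of $\hK$.

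For $b:B\to X$ with $X$ a $P$-cocomplete object, comparing on generators gives $(b^D)^S\cong b^P\iota^{-1}$, which is $D$-cocontinuous. Taking $X=SDB'$, this shows that extensions preserve extensions, so $D$ is a doctrine on $\hK$. Taking $X=PA$, it shows that $PA$ is $D$-cocomplete in $\hK$. Its extensions are those of $\K$, so every $(\upsilon a)^P$ is $D$-cocontinuous.

Composition with $J\delta$ and with $Jd$ is composition with $S\delta\cong\iota\upsilon$ and with $d^S\cong\iota^{-1}$, so both are fully faithful. Finally, the equivalences $\iota_A$ are unchanged.
\end{proof}

\subsection{The duality}
\begin{defn}
A \emph{theory} is a petit, Cauchy complete object $G$ such that $\upsilon_G$ has a left adjoint. The 2-category $\Th(\K)$ consists of theories, $S$-admissible arrows and all 2-cells.

Given an envelope $D$, the 2-category $\Rex(\K)$ of \cite{DL} consists of petit, Cauchy complete, $D$-cocomplete objects, $D$-cocontinuous arrows and all 2-cells.
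\end{defn}
Let $\Mod$ send $G$ to $SG$, an arrow $f$ to $S^*f$, and a 2-cell $\beta$ to the mate of $S\beta$. It takes values in $\LP$ by Lemma~\ref{ctx}(b) and (D5).

\begin{thm}[Gabriel--Ulmer duality]\label{main}
Let $\upsilon$ be any context on any 2-category $\K$.
\begin{enumerate}[label=(\arabic*)]
\item There is a biequivalence $\Mod:\Th(\hK)^\coop\to\LP$.
\item The pseudofunctor $\Mod:\Th(\K)^\coop\to\LP$ is an equivalence on hom-categories. It is a biequivalence if and only if every presentable object is equivalent to $SG$ for a petit, Cauchy complete $G$. This is always so when $\K$ has full inverters.
\item If $\upsilon$ has an envelope, then $\Th(\K)=\Rex(\K)$ and $\Th(\hK)=\Rex(\hK)$.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with (2). Let $G,G'$ be theories. The functor $f\mapsto Sf$ goes from $\Th(G,G')$ to the category of left adjoints $SG\to SG'$ with cocontinuous right adjoint. It is fully faithful by (D2), and essentially surjective because $G'$ is Cauchy complete. Taking mates identifies its codomain with $\LP(SG',SG)^\op$. The criterion for essential surjectivity follows from Lemma~\ref{ctx}(b), and the last claim from Proposition~\ref{cauchy}.

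By Proposition~\ref{morita}, statement (1) is statement (2) for $\hK$. Statement (3) is Proposition~\ref{env}(b) and (c), applied in $\K$ and in $\hK$; arrows out of a petit object are $P$-admissible.
\end{proof}

\begin{rmk}
The main theorem of \cite{DL} is the conjunction of (2) and (3), in the case where both an envelope and petit Cauchy completions are given.
\end{rmk}

\section{The classification of envelopes}\label{s4}
In this section $\K=\CAT$ is the 2-category of locally small categories, and $P$ is the doctrine of small presheaves. The plan is as follows.
\begin{itemize}
\item We describe envelopes through compact presheaves.
\item We attach two cardinals to the class of compact presheaves.
\item We show that, given an envelope, these cardinals and the empty presheaf determine the class.
\item We prove a converse to the duality theorem.
\end{itemize}

\subsection{Compact presheaves}
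``Small'' means essentially small. We write $W*F$ for weighted colimits and $f_!$ for $Pf$. A presheaf is \emph{tiny} if it is a retract of a representable. Given a context, we regard $SA$ as a full subcategory of $PA$. By Lemma~\ref{ctx}(a), $F^S(W)=W*F$ whenever $F$ has cocomplete codomain. The free cocompletion under any class of weights is a context \cite[\S5.7]{Ke}. Inverters are full subcategories, and they are full in our sense.

\begin{lem}\label{dict}
\begin{enumerate}[label=(\alph*)]
\item The petit categories are the small ones.
\item For $A$ small, $f:A\to B$ is $S$-admissible if and only if $B(f-,b)\in SA$ for all $b$.
\item Idempotent complete categories are Cauchy complete, and theories are idempotent complete.
\end{enumerate}
\end{lem}
\begin{proof}
If $Sf\dashv r$, then $r\sigma b\cong B(f-,b)$. Conversely, restriction along $f$ sends $W\in SB$ to the $W$-weighted colimit of the presheaves $B(f-,b)$. This lies in $SA$ if they all do. That proves (b), and shows that small categories are petit.

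Every presheaf on $A$ is of the form $B(f-,b)$, where $B$ is $A$ with one object adjoined. So if $A$ is petit, all presheaves on it are small, and $[A^\op,\Set]$ is locally small. By the theorem of Freyd and Street \cite{FS}, $A$ is then small.

For (c), an object $W\in SG$ is atomic when $\sigma_!W\cong SG(-,W)$. In that case $SG(-,W)$ is a colimit of the representables $SG(-,\sigma g)$, so it is a retract of one of them, and $W$ is tiny. The first claim now follows from Lemma~\ref{atomic}(b). Conversely, tiny objects of $SG$ are atomic, since invertibility of a natural transformation passes to retracts. If $G$ is a theory, then $SG$ contains all tiny presheaves. The arrow $q^S$ in Proposition~\ref{cauchy} is an equivalence, so $q$ factors through $\sigma_G$. Hence all tiny presheaves are representable.
\end{proof}

Let $\cS$ be a class of weights. A presheaf $Y\in PA$ is \emph{compact} if $PA(Y,-)$ preserves $\cS$-colimits, and $CA$ denotes the category of compact presheaves. This is the class written $\cS^-$ in \cite{KS}. For a context, $\cS$ consists of the objects of all the categories $SB$.

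Every small presheaf is of the form $i_!Y'$, where $i$ includes a small full subcategory. We have $PA(i_!Y',-)\cong PA'(Y',i^*-)$, where $i^*$ is cocontinuous and $i^*i_!\cong1$. So $i_!Y'$ is compact if and only if $Y'$ is. Weights in $\cS$ can similarly be replaced by weights with small domain. We therefore assume domains small whenever convenient. Then $Y$ is compact exactly when each functor
\[L_W=W*-:[B,\Set]\to\Set\qquad(W\in\cS)\]
preserves $Y$-weighted limits. Call a small category a \emph{$C$-shape} if its terminal presheaf is compact.

\begin{lem}\label{closure}
\begin{enumerate}[label=(\alph*)]
\item $CB$ contains the representables and is closed under retracts. If $Y\in CA$ and $F:A\to CB$, then $Y*F\in CB$. In particular $f_!$ preserves compactness, $CB$ is closed under colimits indexed by $C$-shapes, and $C\To P$ is a context.
\item A presheaf $Y$ is compact if and only if its category of elements $\el Y$ is a $C$-shape.
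\item If $E$ is a $C$-shape, so are its connected components and the discrete category $\pi_0E$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first sentence is clear. The functor $PB(Y*F,-)$ is the composite of $X\mapsto PB(F-,X)$ with $PA(Y,-)$, and both preserve $\cS$-colimits. Consequently $C$ is the free cocompletion under the compact weights.

(b) Sufficiency follows from (a). For necessity, identify $P(\el Y)$ with $PA/Y$. The set of maps from the terminal object to $Z\to Y$ is the fibre of $PA(Y,Z)\to PA(Y,Y)$ over the identity. Colimits in the slice are computed in $PA$, and taking fibres commutes with colimits of sets.

(c) Let $f$ retract $E$ onto a component and be constant on the other components. Then $1$ is a summand of $f_!1$, hence a retract of it. The projection $E\to\pi_0E$ sends $1$ to $1$.
\end{proof}

The following criterion is the analogue for contexts of \cite[Proposition 4.9]{LT}.

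\begin{lem}\label{recog}
A context $d:D\To P$ is an envelope for $\upsilon$ if and only if, for all $A$:
\begin{enumerate}[label=(e\arabic*)]
\item $DA\subseteq CA$;
\item every $X\in PA$ is of the form $W*d$ with $W\in SDA$.
\end{enumerate}
In this case $PA(d-,X)\in SDA$ for all $X$. Moreover $CA$ is the closure of $DA$ under retracts, and $C$ is also an envelope.
\end{lem}
\begin{proof}
Put $k=d^S$, so that $kW=W*d$. If $D$ is an envelope, then $k\cong\iota^{-1}$ by Proposition~\ref{env}(a), which gives (e2). Also $PA(dY,-)\cong SDA(\sigma Y,\iota-)$ is $\iota$ followed by evaluation at $Y$, which gives (e1).

Conversely, (e1) gives $PA(d-,W*d)\cong W$ for $W\in SDA$, so $k$ is fully faithful. By (e2) it is an equivalence. Its inverse is cocontinuous and extends $\sigma\delta$, so it is $\iota$. The same formula shows that $PA(d-,X)\in SDA$.

If $W*d$ is compact, its identity factors through an object of $DA$. Finally, (e2) passes from $D$ to $C$ by extending $W$ along $DA\subseteq CA$.
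\end{proof}

\subsection{Two cardinals}
For a set $I$, let $\Lambda_I$ be the wide span, with an apex $o$ and one leg $o\to i$ for each $i\in I$. Define
\begin{align*}
\kappa&=\text{the least cardinal such that $\Lambda_\kappa$ is not a $C$-shape},\\
\nu&=\text{the least nonzero cardinal that is not a $C$-shape, as a discrete category},
\end{align*}
with value $\infty$ if there is none. Both are at least $2$. Every small category is called $\infty$-small, and every small presheaf $\infty$-presentable.

For $I'\subseteq I$, collapsing the other legs onto the apex is a functor $\Lambda_I\to\Lambda_{I'}$ that sends the presheaf $1$ to $1$. Hence $\Lambda_I$ is a $C$-shape exactly when $|I|<\kappa$. Similarly, using a retraction $I\to I'$, a nonempty set $I$ is a $C$-shape exactly when $|I|<\nu$. A wide pushout of wide pushouts is a wide pushout, and the same holds for coproducts. So each of $\kappa$ and $\nu$ is $2$, an infinite regular cardinal, or $\infty$.

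For conical colimits the next lemma is due to Ad\'amek, Koubek and Velebil \cite{AKV}. We need it for weights.

\begin{lem}\label{countable}
If $L=L_W$ preserves nonempty countable products, then $\el W$ is empty or filtered. Hence $L$ preserves pullbacks.
\end{lem}
\begin{proof}
Write $R_b=B(b,-)$, so that $LR_b=W(b)$. Since $L(R_b\times R_{b'})\cong W(b)\times W(b')$, any two objects of $\el W$ have a cocone. Let $x\in W(b)$ and $u,v:b'\to b$ satisfy $xu=xv$. We need $w:b\to c$ and $z\in W(c)$ with $zw=x$ and $wu=wv$. Suppose that there are none.

Put $M=R_b\times R_{b'}\times R_{b'}$, and define $e_0,e_1:R_b\to M$ by
\[e_0(w)=(w,wu,wu),\qquad e_1(w)=(w,wu,wv).\]
Let $F$ be the quotient of $\mathbb N\times M$ by $(n,e_1w)\sim(n+1,e_0w)$. It has a projection $p:F\to R_b$, with sections $p_n(w)=(n,e_0w)$.

Since $L$ preserves binary products, $Le_0(x)=Le_1(x)$. So $Lp_n(x)$ does not depend on $n$. Since $L(F^{\mathbb N})\cong(LF)^{\mathbb N}$, the triples
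\[\big(b,x,(p_0(1_b))_{n}\big)\quad\text{and}\quad\big(b,x,(p_n(1_b))_{n}\big)\]
represent the same element of $L(F^{\mathbb N})$. They are therefore joined by a finite zigzag of triples $(c,z,(s_n)_n)$, with $z\in W(c)$ and $s_n\in F(c)$. The element $z\,p(s_n)\in W(b)$ is constant along the zigzag, so it is $x$. By our supposition, none of the arrows $w=p(s_n)$ that occur satisfies $wu=wv$.

For such a $w$ we have $e_0w\ne e_1w$. So an element of $F(c)$ over $w$ lies in one copy of $M(c)$, or in two consecutive copies. Call the least index of such a copy its \emph{height}. Each step of the zigzag changes the height of each $s_n$ by at most $1$. But the heights are bounded at one end of the zigzag and unbounded at the other, a contradiction.
\end{proof}

\begin{lem}\label{two}
If $\kappa=2$, then $\nu\in\{2,\omega\}$. If $\kappa>2$, then every connected $\kappa$-small category is a $C$-shape and $\nu\in\{2,\kappa\}$; if moreover $\nu=2$, the empty category is not a $C$-shape.
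\end{lem}
\begin{proof}
The first claim is Lemma~\ref{countable}. Let $\kappa>2$ and $W\in\cS$. We use a standard argument (cf.\ \cite{Pa}). The functor $[B,\Set]\to\Set/L_W(1)$ induced by $L_W$ preserves the terminal object and wide pullbacks with fewer than $\kappa$ legs. So it preserves all $\kappa$-small limits. The forgetful functor to $\Set$ preserves connected limits, and the claim on connected categories follows.

A nonempty coproduct $\coprod_iY_i$ is the wide pushout of the maps $Y_{i_0}\to Y_{i_0}+Y_i$ for $i\ne i_0$. So $\nu>2$ implies $\nu\ge\kappa$. A wide pushout with $\kappa$ legs is a coequaliser of two maps between $\kappa$-fold coproducts, so $\nu\le\kappa$. Finally, a binary coproduct is a pushout over the initial object.
\end{proof}

\subsection{The classification}
In the following table, $\kappa$ is an infinite regular cardinal or $\infty$. For $\kappa=\infty$, delete ``$\kappa$-filtered'' from the last column. For a large category, a row consists of the presheaves $i_!Y$ with $Y$ in that row over a small full subcategory.
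\begin{center}
\begin{tabular}{lll}
\toprule
Row & Presheaves & Complementary colimits\\
\midrule
$1$ & tiny & all\\
$2$ & tiny or empty & connected\\
$3$ & nonempty finite coproducts of tiny ones & sifted, empty\\
$4$ & finite coproducts of tiny ones & sifted\\
$5_\kappa$ & connected and $\kappa$-presentable & $\kappa$-filtered, discrete\\
$6_\kappa$ & nonempty and $\kappa$-presentable & $\kappa$-filtered, empty\\
$7_\kappa$ & $\kappa$-presentable & $\kappa$-filtered\\
\bottomrule
\end{tabular}
\end{center}

\begin{prop}\label{key}
Let $\cS$ be a class of weights with the following property.
\begin{enumerate}
\item[$(*)$] Whenever $A$ and $CA$ are small, colimits indexed by $CA$ are preserved by $PB(Y,-)$ for all $B$ and all $Y\in CB$.
\end{enumerate}
Then $C$ is one of the rows of the table.
\end{prop}
\begin{proof}
We first describe $C\Lambda_I$. For a presheaf $Z$ on $\Lambda_I$, the components of $\el Z$ are the wide spans $\Lambda_{I_x}$ for $x\in Z(o)$. Here $I_x$ is the fibre of $\coprod_iZ(i)\to Z(o)$ over $x$. By Lemma~\ref{closure},
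\begin{equation}\label{bound}
Z\in C\Lambda_I\quad\text{implies}\quad |Z(o)|<\nu\ \text{ and }\ |I_x|<\kappa\text{ for all }x.
\end{equation}
If $\kappa<\infty$, then $\nu<\infty$ by Lemma~\ref{two}. So $C\Lambda_I$ is small, and $(*)$ applies to it.

Now let $B$ be small and $Y\in CB$. By Lemma~\ref{closure}, $Y$ has fewer than $\nu$ components, and it can be empty only if $\varnothing$ is a $C$-shape.

\emph{Case $\kappa=2$.} By \eqref{bound}, every object of $C\Lambda_2$ is a coproduct of representables. The presheaf $Y$ is a coequaliser of coproducts of representables, and therefore also a pushout of such coproducts. Write $Y=1*F$ accordingly, with $F:\Lambda_2\to PB$. Since $C\Lambda_2$ contains the representables, the colimit of its inclusion in $P\Lambda_2$ is $1$. Thus
\[Y\cong\colim_{Z\in C\Lambda_2}Z*F.\]
By $(*)$, $Y$ is a retract of some $Z*F$, which is a coproduct of representables. So every component of $Y$ is tiny.

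Conversely, a coproduct of tiny presheaves is compact if its indexing set is a $C$-shape. As $\nu\in\{2,\omega\}$, we obtain one of the rows $1$--$4$.

\emph{Case $\kappa>2$.} We claim that $Y$ is $\kappa$-presentable. We may assume $\kappa<\infty$. Write $Y$ as the colimit of a small diagram of representables, and let $I$ be the set of arrows of the indexing category. Let $[I]^{<\kappa}$ be the poset of subsets of $I$ of size less than $\kappa$. For $t\in[I]^{<\kappa}$, let $H(t)$ be the colimit over the subgraph spanned by $t$. Then each $H(t)$ is $\kappa$-presentable, and $Y=\colim H$.

Since $\nu\le\kappa$ and $\kappa$ is regular, \eqref{bound} gives a functor
\[s:C\Lambda_I\to[I]^{<\kappa},\qquad s(Z)=\{i\mid Z(i)\ne\varnothing\}.\]
Let $j(t)$ be the subobject of $1$ supported on $o$ and $t$. Its category of elements is $\Lambda_t$, so it is compact. We have $s\dashv j$ and $sj=1$. Right adjoints are final, so
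\[\colim Hs\cong\colim Hsj=\colim H=Y.\]
By $(*)$, $Y$ is a retract of some $H(sZ)$. This proves the claim.

Conversely, a $\kappa$-presentable presheaf is a retract of a $\kappa$-small colimit of representables \cite[Chapter 1]{AR}. If it is connected, it is a retract of one component of that colimit, and so it is compact by Lemma~\ref{two}. If $\nu=2$, this gives row $5_\kappa$. If $\nu=\kappa$, every nonempty $\kappa$-small colimit of representables is compact. We then get row $7_\kappa$ or row $6_\kappa$, according as $\varnothing$ is a $C$-shape or not.
\end{proof}

\begin{thm}[Classification of envelopes]\label{class}
Let $D$ be an envelope for a context $\upsilon$ on $\CAT$. Then the closure of $D$ under retracts is one of the rows of the table. The 2-category $\Th(\CAT)$ consists of the small categories having, and the functors preserving, the colimits weighted by that row.

Conversely, each row is an envelope for the free cocompletion under its complementary colimits.
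\end{thm}
\begin{proof}
By Lemma~\ref{recog}, the closure of $D$ under retracts is $C$, and $C$ is an envelope. The same lemma shows that the terminal presheaf on $CA$, namely $PA(-,1)$, lies in $SCA$. So $(*)$ holds, and Proposition~\ref{key} applies. The description of theories follows from Theorem~\ref{main}(3) and Lemma~\ref{dict}, since $C$-cocomplete categories are idempotent complete.

For the converse fix a row, and let $S$ be the cocompletion under its complementary colimits. The presheaves of the row are compact. In rows $3$ and $4$ this is because sifted colimits commute with finite products in $\Set$. In the other rows it is immediate.

They also generate $PA$ under the complementary colimits. It suffices to check this for small $A$. It is clear in rows $1$, $6_\kappa$, $7_\kappa$ and $5_\infty$. In row $2$, adjoin the empty presheaf as an initial object to a diagram of representables. In rows $3$ and $4$, use reflexive coequalisers of coproducts of representables, and write nonempty coproducts as filtered colimits of nonempty finite ones.

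In row $5_\kappa$ with $\kappa<\infty$, it is enough to treat a connected $X$. Write $X$ as a $\kappa$-filtered colimit of $\kappa$-presentable presheaves $X_e$. Passing to a coslice of the indexing category, we may choose compatible base points in the $X_e$. Every element of $X$ is joined to the base point by a finite zigzag, which lifts to some $X_e$. So $X$ is the colimit of the components of the base points, and these lie in the row.

Now consider the presheaves $X$ such that every map from a compact presheaf to $X$ factors through a member of the row. They include the row and are closed under the complementary colimits, so they exhaust $PA$. Each row is closed under retracts, so the row is exactly $C$.

Thus $C$ is a context satisfying (e1). As in the proof of Lemma~\ref{recog}, the functor $SCA\to PA$ is fully faithful. Its image is therefore closed under the complementary colimits, and (e2) follows.
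\end{proof}

For a class of weights $\Psi$, a weight is \emph{$\Psi$-flat} if its colimits commute with $\Psi$-limits in $\Set$. A small category is \emph{$\Psi$-filtered} if its terminal weight is $\Psi$-flat.

\begin{cor}[Classification of sound classes]\label{sound}
Let $\Psi$ be a class of weights, of any size, such that every small $\Psi$-cocomplete category is $\Psi$-filtered. Then the $\Psi$-flat weights are exactly the flat weights for one of the rows of the table. Every row occurs.
\end{cor}
The hypothesis holds for the sound doctrines of \cite{ABLR} and for the weakly sound classes of \cite{LT,T1,T2}.
\begin{proof}
Let $\cS$ be the class of $\Psi$-flat weights. Then $\Psi\subseteq C$, and $\Psi$ and $C$ have the same flat weights. Each $CA$ is $\Psi$-cocomplete by Lemma~\ref{closure}(a). So $(*)$ holds, and $C$ is a row.

Conversely let $\Psi$ be a row, with $S$ as in Theorem~\ref{class}. A small $\Psi$-cocomplete category $G$ is a theory. Hence $SG$ is reflective in $PG$, and contains the terminal presheaf. So $G$ is $\Psi$-filtered.
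\end{proof}

\subsection{A converse to the duality}
Theories are idempotent complete, so the assumption on idempotents below costs nothing.

\begin{thm}\label{converse}
Let $\upsilon$ be a context on $\CAT$. Let $\Phi$ be a \emph{set} of weights that includes the splitting of idempotents, and let $D$ be the free $\Phi$-cocompletion. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\Th(\CAT)$ is the 2-category of small $\Phi$-cocomplete categories and $\Phi$-cocontinuous functors.
\item $D$ is an envelope for $\upsilon$.
\end{enumerate}
In this case $D$ is one of the rows $1$--$4$, or a row $5_\kappa$, $6_\kappa$, $7_\kappa$ with $\kappa<\infty$.
\end{thm}
\begin{proof}
Statement (2) implies (1) by Theorem~\ref{main}(3) and Lemma~\ref{dict}.

Assume (1). Since $\Phi$ is a set, the closure under $\Phi$-colimits of a small subcategory of a cocomplete category is small \cite[\S3.5]{Ke}. So any such closure is a theory. Let $A$ be small and put $G=DA$, which is a theory.

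Let $G'$ be the closure of $G$ in $SG$. The inclusion $G\to G'$ is $S$-admissible by Lemma~\ref{dict}(b), so it is $\Phi$-cocontinuous. Hence $\sigma_G$ is $\Phi$-cocontinuous, and every $W\cong SG(\sigma-,W)$ in $SG$ sends $\Phi$-colimits to limits.

Next, for $X\in PA$, let $G''$ be the closure of $G\cup\{X\}$ in $PA$. The inclusion $G\to G''$ is $\Phi$-cocontinuous, so it is $S$-admissible. Hence $NX:=PA(d-,X)$ lies in $SG$.

The functor $N:PA\to SG$ is fully faithful, because $d$ is dense. For $W\in SG$, the canonical map $W\to N(W\delta)$ is invertible at representables, and both sides send $\Phi$-colimits to limits. So it is invertible, and $N$ is an equivalence. For $Y\in G$, the functor $PA(Y,-)$ is $N$ followed by evaluation at $Y$, so $Y$ is compact. Also $X\cong NX*d$. Thus (e1) and (e2) hold for small $A$.

For large $A$, each object of $DA$ or $PA$ is $i_!$ of an object of $DA'$ or $PA'$ with $A'$ small. Moreover $i_!(W*d)\cong((Di)_!W)*d$. So (e1) and (e2) hold in general, and $D$ is an envelope.

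The last claim follows from Theorem~\ref{class}, since $D$ is closed under retracts and preserves smallness.
\end{proof}

\section{Examples}\label{s5}
\begin{eg}[Enriched categories]
Let $\mathcal V$ be a complete and cocomplete symmetric monoidal closed category, and let $P$ be the doctrine of small presheaves on $\mathcal V\text{-}\CAT$. Inverters are full sub-$\mathcal V$-categories, and left Kan extension along their inclusions is fully faithful. So $\mathcal V\text{-}\CAT$ has full inverters.

Theorem~\ref{main}(2) therefore gives a duality for the cocompletion under \emph{any} class of weights, sound or not. This includes posets, Lawvere metric spaces and preadditive categories.
\end{eg}

\begin{ceg}[The Morita completion is needed]\label{ceg}
Let $E$ be the monoid $\{1,e\}$ with $e^2=e$. Let $\K$ be the full sub-2-category of $\CAT$ on $E$ and the cocomplete categories. Take $S=P$, which has the identity doctrine as an envelope. The object $PE$ is presentable. We claim that it is not $PG$ for any Cauchy complete $G\in\K$.

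If $PG\simeq PE$, then $G$ and $E$ have the same idempotent completion. That category has hom-sets of size at most $2$ and is not a preorder, so it is not cocomplete. Hence $G=E$.

Let $r\in PE$ split $e$. The functor $X\mapsto\pi_0X\cdot r$ on $PE$ has a right adjoint, which sends $X$ to the constant presheaf on $PE(r,X)$. This adjoint is cocontinuous, because $r$ is tiny. Since $r$ is not representable, the left adjoint is not of the form $Pf$. So $E$ is not Cauchy complete.
\end{ceg}

The last example is a duality to which the theorem of \cite{DL} does not apply. The presheaves in its proof are familiar from the theory of quasi-coproducts and wide pullbacks \cite{HT}.

\begin{thm}[A duality without an envelope]\label{wide}
Let $S$ be the free cocompletion under colimits indexed by small groupoids. Then $\Th(\CAT)$ is the 2-category of small categories with wide pushouts and functors preserving them. This 2-category is therefore dual to $\LP$. It is not the 2-category of theories of any context on $\CAT$ with an envelope.
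\end{thm}
\begin{proof}
Let $G$ be small.

\emph{Step 1: $SG$ consists of the coproducts of presheaves $ya/H$, with $H\le\operatorname{Aut}(a)$.} These presheaves clearly lie in $SG$. A colimit over a groupoid is a coproduct of quotients by group actions. Such a quotient is a coproduct of quotients of components by their stabilisers. An automorphism of $ya/H$ is induced by some $u:a\to a$ for which there is $v$ with $uv,vu\in H$. So $u$ is invertible, and a quotient of $ya/H$ by automorphisms is some $ya/H'$.

\emph{Step 2: in a small category with wide pushouts, every arrow is epic.} Suppose $gf=hf$ with $g\ne h$. The pushout of $I$ copies of $f$ then has at least $2^{|I|}$ arrows out of it. This is impossible for large $I$.

\emph{Step 3: if $G$ has wide pushouts, $SG$ consists of the presheaves that send them to limits.} By Step 2, $H$ acts freely on each $G(b,a)$. Given a compatible family for $ya/H$ on a wide span, a representative at the apex therefore determines unique compatible representatives on the legs. It follows that $ya/H$ sends wide pushouts to limits. So do coproducts of such presheaves, since coproducts commute with connected limits in $\Set$.

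Conversely, let $X$ send wide pushouts to limits. Then each component of $\el X$ has wide pushouts. Choose an object of the component, and let $k:x_0\to t$ be the wide pushout of all the arrows out of it. Any $g:t\to x$ satisfies $rgk=k$ for some $r$. So $g$ is split monic and epic, hence invertible.

By taking pushouts, we see that every object of the component maps to $t$, and that two arrows $x\to t$ differ by an automorphism of $t$. So the terminal presheaf on the component is $yt/\operatorname{Aut}(t)$. Pushing forward to $G$ shows that $X\in SG$.

\emph{Step 4: if $G$ has wide pushouts, it is a theory.} By Step 2, repeating a leg does not change a wide pushout. So in Step 3 it is enough to consider cokernel pairs and wide pushouts without repeated legs. These form a set, so $SG$ is reflective in $PG$ \cite[Chapter 1]{AR}. An epic idempotent is an identity, so $G$ is Cauchy complete.

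\emph{Step 5: if $G$ is a theory, it has wide pushouts.} Being reflective, $SG$ contains $1$, and hence its copowers. So $\pi_0:SG\to\Set$ is a left adjoint. The small category $O$ of presheaves $ya/H$ is therefore closed in $SG$ under wide pushouts.

Let $yp/H$ be the wide pushout in $O$ of a wide span in $G$. Lift the colimit cocone to $yp$, first at the apex and then on each leg, correcting by elements of $H$. This gives a split monomorphism $yp/H\to yp$. It is epic in $O$ by Step 2, so it is invertible. Thus $p$ is a wide pushout in $G$.

By Step 3 and Lemma~\ref{dict}(b), a functor between theories is $S$-admissible exactly when it preserves wide pushouts. The duality is then Theorem~\ref{main}(2).

Finally, a nontrivial group is a theory with no initial object, no binary coproducts and no coequalisers. This excludes every row of Theorem~\ref{class} except the first. The span $\Lambda_2$ is idempotent complete and is not a theory, which excludes the first.
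\end{proof}

\subsection{Open problems}
Theorem~\ref{wide} shows that Theorem~\ref{converse} fails for proper classes of weights. We have not classified the dualities that arise from proper classes. We also do not know whether Proposition~\ref{cauchy} holds for inverters that are not full.

The classification is proved only over $\Set$. It uses the decomposition of a presheaf into connected components, and the fact that weights can be replaced by their categories of elements. A classification over abelian groups, or for $\infty$-categories, will need further ideas.

\end{document}
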